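\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Error bounds for the gamma function by the maximum principle]{Error bounds for the asymptotic expansions of\\ the gamma function and its reciprocal\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Nemes (Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015) 571--596) determined the signs of the Stirling coefficients and bounded the remainders in the asymptotic expansions of the gamma function and its reciprocal in terms of the first two omitted terms. His argument rests on Boyd's resurgence formulas. We give a short proof of these results, for both positive and complex values of the variable, in which no integral representation occurs. Apart from the existence of the expansions, it needs only Euler's limit formula, the reflection formula and the maximum principle for harmonic functions.
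\end{abstract}
\maketitle

\section{Introduction}

The scaled gamma function
\[
\Gamma^\ast(z)=\frac{\Gamma(z)}{\sqrt{2\pi}\,z^{z-\frac12}e^{-z}},\qquad |\arg z|<\pi,
\]
and its reciprocal possess the classical expansions
\begin{equation}\label{expansions}
\Gamma^\ast(z)\sim\sum_{k=0}^\infty(-1)^k\frac{\gamma_k}{z^k},\qquad
\frac{1}{\Gamma^\ast(z)}\sim\sum_{k=0}^\infty\frac{\gamma_k}{z^k}
\end{equation}
as $z\to\infty$, uniformly for $|\arg z|\le\pi-\delta$ with any fixed $\delta>0$. The rational numbers $\gamma_0=1$, $\gamma_1=-\frac1{12}$, $\gamma_2=\frac1{288}$, $\gamma_3=\frac{139}{51840},\ldots$ are the Stirling coefficients. For $n\ge1$, we write
\[
R_n(z)=\Gamma^\ast(z)-\sum_{k=0}^{n-1}(-1)^k\frac{\gamma_k}{z^k},\qquad
\widetilde R_n(z)=\frac{1}{\Gamma^\ast(z)}-\sum_{k=0}^{n-1}\frac{\gamma_k}{z^k},\qquad
a_n=\frac{|\gamma_n|}{|z|^n}.
\]

Boyd \cite{Boyd94} applied the Berry--Howls theory of integrals with saddles \cite{BH} to the gamma function. He arrived at resurgence formulas, which express the remainders as integrals of $\Gamma^\ast$ along the imaginary axis, and used them to bound $R_n(z)$ explicitly. A different remainder integral for $z>0$ was obtained from Lagrange's inversion theorem by Paris \cite{Paris}. Starting from Boyd's formulas, Nemes \cite{Nemes} showed that both remainders are controlled by $a_n$ and $a_{n+1}$ when $\Re z>0$.

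Our purpose is to give a simpler proof of this main result of \cite{Nemes}, which is stated there as Theorems 1.1 and 1.2. Its first part concerns the positive real axis.

\begin{theorem}[Nemes]\label{thm1}
Let $N\ge1$. The Stirling coefficients satisfy
\begin{equation}\label{signs}
(-1)^N\gamma_{2N-1}>0\quad\text{and}\quad(-1)^{N+1}\gamma_{2N}>0.
\end{equation}
For each $z>0$, there are numbers $\Theta_1,\Theta_2,\Theta_3\in(0,1)$, depending on $z$ and $N$, such that
\begin{equation}\label{four}
\begin{aligned}
(-1)^{N+1}R_{2N-1}(z)&=\Theta_1a_{2N-1}+\Theta_2a_{2N},\\
(-1)^{N+1}R_{2N}(z)&=\Theta_2a_{2N}-\Theta_3a_{2N+1},\\
(-1)^{N}\widetilde R_{2N-1}(z)&=\Theta_1a_{2N-1}-\Theta_2a_{2N},\\
(-1)^{N+1}\widetilde R_{2N}(z)&=\Theta_2a_{2N}+\Theta_3a_{2N+1}.
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{consequences}
\begin{aligned}
0<(-1)^{N+1}R_{2N-1}(z)&<a_{2N-1}+a_{2N},\quad & |R_{2N}(z)|&<\max(a_{2N},a_{2N+1}),\\
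0<(-1)^{N+1}\widetilde R_{2N}(z)&<a_{2N}+a_{2N+1},\quad & |\widetilde R_{2N-1}(z)|&<\max(a_{2N-1},a_{2N}).
\end{aligned}
\end{equation}
\end{theorem}

The second part covers the open right half-plane.

\begin{theorem}[Nemes]\label{thm2}
Let $N\ge1$, $\Re z>0$ and $\theta=\arg z$. Then
\[
|R_N(z)|,\ |\widetilde R_N(z)|\le(a_N+a_{N+1})K(\theta),\quad\text{where}\quad
K(\theta)=\begin{cases}1&\text{if }|\theta|\le\frac\pi4,\\ |\csc2\theta|&\text{if }\frac\pi4<|\theta|<\frac\pi2.\end{cases}
\]
\end{theorem}

The proof in \cite[Section 2]{Nemes} rearranges Boyd's formulas into four pairs of integrals, deduces integral formulas for the coefficients, and compares the two. The signs of the integrands are found from Stieltjes's integral for $\log\Gamma^\ast$. Remainder integrals of this type can also be reached through Cauchy's formula instead of steepest descents, as in Boyd's treatment of the modified Bessel function \cite{Boyd90}. Here we dispense with them altogether, and we know of no earlier proof that does so. We separate the even and odd terms of \eqref{expansions} and multiply each remainder by a power of $z$. The partial sum then becomes a real polynomial in $z^2$, which contributes nothing to the imaginary part on the boundary of the first quadrant. The maximum principle therefore applies to remainders of every order in the same way.

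Several ingredients are due to others. The splitting of each remainder into two pieces, and the key observation that $\Gamma^\ast(is)$ lies in the fourth quadrant for $s>0$, come from \cite{Nemes}. We prove the latter afresh in Lemma \ref{lemma1}, by the trapezoidal comparison familiar from elementary proofs of Stirling's formula; the series that appears is, up to sign, the imaginary part of Gudermann's series for $\log\Gamma^\ast$. Lemma \ref{lemma2}, which we also prove in full, is a form of the classical fact that complete Bernstein functions preserve sectors (see \cite[Chapter 6]{SSV}). Reading off the sign of an imaginary part from its boundary values is a standard device in the theory of Pick functions; for Pick functions connected with $\Gamma$, see Berg and Pedersen \cite{BP}.

Both theorems are proved in Section \ref{section2}. The further results of \cite{Nemes}, on Boyd's bound near the imaginary axis, exponential improvement and late coefficients, are not treated here.

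\section{Proofs of the error bounds}\label{section2}

Besides \eqref{expansions}, we use Euler's limit formula and a special case of the reflection formula \cite[5.8.1 and 5.4.3]{NIST}:
\begin{equation}\label{euler}
\Gamma(z)=\lim_{m\to\infty}\frac{m!\,m^z}{z(z+1)\cdots(z+m)},\qquad
|\Gamma(is)|^2=\frac{\pi}{s\sinh\pi s}\quad(s>0).
\end{equation}
By the maximum principle we mean the following statement: if a harmonic function on a plane domain has upper limit at most $0$ at every boundary point, including $\infty$, then it is either everywhere negative or identically zero.

For $n\ge1$, put
\[
F_n(z)=\frac{z^n}{2}\left(\widetilde R_n(z)+(-1)^nR_n(z)\right).
\]
When $R_{n+1}$ and $\widetilde R_{n+1}$ are expressed through $R_n$ and $\widetilde R_n$, the terms in $\gamma_n$ cancel from $F_{n+1}$, leaving $F_{n+1}(z)=\frac12z^{n+1}\big(\widetilde R_n(z)-(-1)^nR_n(z)\big)$. Hence
\begin{equation}\label{split}
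(-1)^nR_n(z)=\frac{F_n(z)}{z^n}-\frac{F_{n+1}(z)}{z^{n+1}},\qquad
\widetilde R_n(z)=\frac{F_n(z)}{z^n}+\frac{F_{n+1}(z)}{z^{n+1}},
\end{equation}
and it suffices to estimate $F_n$. Written out, this function is
\begin{equation}\label{explicit}
F_n(z)=\frac12\left(\frac{z^n}{\Gamma^\ast(z)}+(-z)^n\Gamma^\ast(z)\right)-\sum_{1\le j\le n/2}\gamma_{n-2j}z^{2j}.
\end{equation}
The first lemma will give the sign of $\Im F_n$ on the positive imaginary axis.

\begin{lemma}\label{lemma1}
If $s>0$, then $\Gamma^\ast(is)=\rho e^{-i\beta}$ with $\rho>1$ and $0<\beta<\frac\pi4$.
\end{lemma}

\begin{proof}
We have $(is)^{is-\frac12}e^{-is}=s^{-\frac12}e^{-\pi s/2}e^{i\alpha}$, where $\alpha=s\log s-s-\frac\pi4$. The second formula in \eqref{euler} thus gives $|\Gamma^\ast(is)|^2=(1-e^{-2\pi s})^{-1}>1$.

For $t\ge0$, the function $g(t)=\arg(t+is)=\frac\pi2-\arctan(t/s)$ is strictly convex and decreases from $\frac\pi2$ to $0$. Therefore the numbers
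\[
d_k=\frac{g(k)+g(k+1)}{2}-\int_k^{k+1}g(t)\,dt
\quad\text{satisfy}\quad 0<d_k<\frac{g(k)-g(k+1)}{2},
\]
and $\beta=\sum_{k\ge0}d_k$ lies in $(0,\frac\pi4)$. As $m\to\infty$,
\[
\int_0^mg(t)\,dt=m\arctan\frac sm+\frac s2\log\left(1+\frac{m^2}{s^2}\right)=s+s\log\frac ms+o(1),
\]
so that
\[
\sum_{k=0}^{m-1}d_k=\sum_{k=0}^mg(k)-s\log m+\alpha+o(1).
\]
At $z=is$, the quotient in Euler's limit formula has argument $s\log m-\sum_{k=0}^mg(k)$, which therefore tends to $\alpha-\beta$. Thus $\alpha-\beta$ is an argument of $\Gamma(is)$, and $-\beta$ is an argument of $\Gamma^\ast(is)$.
\end{proof}

The second lemma converts a sign on the imaginary axis into bounds in the half-plane.

\begin{lemma}\label{lemma2}
Let $F$ be holomorphic for $\Re z>0$, continuous for $\Re z\ge0$ and real for $z>0$. Assume that $F(0)=0$, that $F(z)$ has a finite limit $c$ as $z\to\infty$ in $\Re z\ge0$, and that $\Im F(is)>0$ for all $s>0$. Then
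\begin{equation}\label{bounds}
0<F(x)<c\quad(x>0)\qquad\text{and}\qquad|F(z)|\le c\,K(\arg z)\quad(\Re z>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the quadrant $0<\arg z<\frac\pi2$. The harmonic function $\Im F$ is non-negative on the boundary of $D$ and does not vanish identically. It tends to $0$ at infinity, because $c$ is real. By the maximum principle, $\Im F>0$ in $D$. It follows that
\[
F'(x)=\lim_{y\to0+}\frac{\Im F(x+iy)}{y}\ge0\qquad(x>0).
\]
Being analytic and non-constant, $F$ increases strictly from $0$ to $c$ along the positive axis. This proves the first assertion.

The function $W=F/(c-F)$ is now positive on the positive axis, and $\Im W=c\,\Im F/|c-F|^2>0$ in $D$. So $\varphi=\arg W\in(0,\pi)$ is harmonic in $D$. We claim that
\begin{equation}\label{sector}
\varphi(z)\le2\arg z\qquad(z\in D).
\end{equation}
At points of the positive real axis both sides tend to $0$, and at points of the positive imaginary axis the right-hand side tends to $\pi$. To deal with $0$ and $\infty$, note that $\ell(z)=\log|(1+z)^2/z|$ is harmonic and positive in $D$ and tends to $+\infty$ at these two points. The maximum principle then gives $\varphi(z)-2\arg z-\varepsilon\ell(z)\le0$ in $D$ for every $\varepsilon>0$, whence \eqref{sector}.

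Let $z\in D$ and $\theta=\arg z$. Then $c/F(z)=1+1/W(z)=1+re^{-i\varphi}$ with $r>0$. If $\varphi\le\frac\pi2$, this number has modulus at least $1$. Otherwise $\frac\pi2<\varphi\le2\theta<\pi$, and its modulus is $|e^{i\varphi}+r|\ge\sin\varphi\ge\sin2\theta$. In both cases $|F(z)|\le cK(\theta)$. The case $\theta=0$ has already been settled, and the case $\theta<0$ follows from $F(\bar z)=\overline{F(z)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $n\ge1$. The function $F_n$ is holomorphic for $|\arg z|<\pi$ and real for $z>0$. Since $\Gamma^\ast(z)\sim(2\pi z)^{-1/2}$ as $z\to0$, formula \eqref{explicit} shows that $F_n$ extends continuously to the origin with $F_n(0)=0$. By \eqref{expansions}, $F_n(z)\to\gamma_n$ as $z\to\infty$ in $\Re z\ge0$. The polynomial in \eqref{explicit} is real at $z=is$, so Lemma \ref{lemma1} yields
\[
\Im F_n(is)=-\frac{s^n}{2}\left(\rho-\frac1\rho\right)\sin\left(\frac{n\pi}{2}+\beta\right)\qquad(s>0).
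\]
This is never zero, and its sign $\sigma_n$ does not depend on $s$: we have $\sigma_{2N-1}=(-1)^N$ and $\sigma_{2N}=(-1)^{N+1}$. Thus Lemma \ref{lemma2} applies to $F=\sigma_nF_n$, with $c=\sigma_n\gamma_n$.

The first bound in \eqref{bounds} shows that $\sigma_n\gamma_n>0$, which is \eqref{signs}, and that $0<F_n(z)/\gamma_n<1$ for $z>0$. Let $\Theta_1,\Theta_2,\Theta_3$ be the values of this ratio for $n=2N-1,\,2N,\,2N+1$, so that
\[
\frac{F_{2N-1}(z)}{z^{2N-1}}=(-1)^N\Theta_1a_{2N-1},\quad
\frac{F_{2N}(z)}{z^{2N}}=(-1)^{N+1}\Theta_2a_{2N},\quad
\frac{F_{2N+1}(z)}{z^{2N+1}}=(-1)^{N+1}\Theta_3a_{2N+1}.
\]
The identities \eqref{split} for $n=2N-1$ and $n=2N$ are then exactly \eqref{four}, and \eqref{consequences} is immediate. This proves Theorem \ref{thm1}.

The second bound in \eqref{bounds} reads $|F_n(z)/z^n|\le a_nK(\theta)$ for $\Re z>0$. Inserting the cases $n=N$ and $n=N+1$ into \eqref{split} proves Theorem \ref{thm2}.
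\end{proof}

\end{document}
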